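# Exact modulus and strength of a disordered interface between freely rotating blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Knudsen–Massih model, in which $N$ brittle springs with random thresholds join two rigid blocks, in the limit of large $N$. For a load on the edge of the interface, we obtain the shear modulus $G$ as a function of the intact fraction $\phi$ for every threshold density, together with optimal bounds that are independent of the disorder. The exponent in $G\sim\phi^\tau$ is not universal: it equals $\min\{3,\max\{2,\alpha\}\}$ when the thresholds have tail index $\alpha$. For smooth distributions with a non-decreasing hazard rate, we prove that breakdown is a first-order transition with a square-root singularity and a Gaussian strength. For a central load, Daniels' Gaussian law fails. The rescaled strength converges to the universal skew-normal variable $\zeta_1-(5/\sqrt{27})|\zeta_2|$, where $\zeta_1,\zeta_2$ are independent standard normal variables, and a small eccentricity $e$ lowers the strength by the fraction $\frac53|e|$.

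## I. INTRODUCTION

A disordered solid under growing load suffers many small ruptures before it fails. The standard solvable description is the fibre bundle with equal load sharing [1]. Daniels proved that the strength of a large bundle is Gaussian, with fluctuations of order $N^{-1/2}$ [2]. Phoenix and Taylor extended this law to general fibres by empirical-process methods [3], and Smith refined it by a positive shift of order $N^{-2/3}$ [4]. In these theories a single variable fixes the strain of every fibre.

The two sides of a real joint can also rotate. Knudsen and Massih [5] included this freedom in a row of springs loaded at one edge. By considering the last two springs they arrived at $G\approx\phi^3/4$ for small $\phi$, while their simulations gave the exponent 3.13. They estimated $dG/d\phi=4/9$ at $\phi=1$. Using the mean-field closure of Zapperi *et al.* [6], they argued that breakdown is a first-order transition. Kun and Nagy [7] later found the constitutive curve of a bundle with a linear strain profile, but their blocks turn about fixed hinges, so only one degree of freedom remains.

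Rotation is also familiar in the mechanics of concrete. Cracked-hinge models locate the neutral axis of a softening section by balancing forces and moments [8]. Bažant and Cedolin [9] showed that a homogeneous tensile specimen flexes sideways after the peak load, by analogy with Shanley's column [10]. Akita *et al.* [11] report that heterogeneity causes such flexure even under a centred load, and that it lowers the peak load. We know of no limit law for the resulting strength.

In this paper we derive the exact large-$N$ behaviour from the discrete rupture process. Section II defines the model and Section III reduces the edge-loaded system to a cubic equation. Section IV gives the modulus, the transition and the strength distributions, which are discussed in Section V. The Appendix contains the proof for the central load.

## II. MODEL

Springs of unit stiffness are placed at $x_i=(i-1)/(N-1)$. We put $\kappa_i=1$ for an intact spring and $\kappa_i=0$ for a broken one, and $\phi=N^{-1}\sum\kappa_i$. Rigidity makes the strain $\varepsilon(x)$ affine. A force $Nf$ applied at $x_F$ is in equilibrium when

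$$\frac1N\sum_i\kappa_i\varepsilon(x_i)=f,\qquad \sum_i\kappa_i\varepsilon(x_i)(x_i-x_F)=0. \tag{1}$$

Spring $i$ breaks irreversibly when its strain reaches the threshold $r_i>0$. The thresholds are independent, with density $\psi$ and moments $m_n$. We write $Q(r)=\Pr(r_i>r)$ and $\sigma(r)=rQ(r)$, so that $\sigma(r)=r$ in compression.

After each rupture, the load is reset to zero and raised until the next spring breaks. This continues until one spring is left. The strength $f_N$ is the largest load attained. By linearity, it is also the breakdown load under a steadily increasing force when overloaded springs break one at a time, the largest $\varepsilon(x_i)/r_i$ first.

The edge load of Ref. [5] has $x_F=0$. The modulus defined there is

$$G=\frac{f^2}{N^{-1}\sum\kappa_i\varepsilon(x_i)^2}=\frac f{\varepsilon(0)}=\min_\beta\frac1N\sum_i\kappa_i(1-\beta x_i)^2. \tag{2}$$

The last form holds because its stationarity condition is the moment balance in Eq. (1).

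We call the disorder *regular* if the following conditions hold:

- $\psi$ is bounded, is positive and continuously differentiable on an interval $(0,r_{\max})$ with $r_{\max}\le\infty$, and vanishes elsewhere.
- The hazard rate $\lambda=\psi/Q$ is non-decreasing.

Examples are the uniform distribution on $[0,2]$, Weibull distributions of shape at least one, and Gaussians truncated to $r>0$. For regular disorder all moments are finite, and on $(0,r_{\max})$

$$\sigma'=Q(1-r\lambda),\qquad \sigma''=-Q\lambda(2-r\lambda)-Qr\lambda'. \tag{3}$$

Hence $\sigma$ has a single maximum $\sigma_c=r_cQ_c$, where $r_c\lambda(r_c)=1$ and $Q_c=Q(r_c)$. At this maximum $\sigma''(r_c)=-2b<0$.

## III. COMPUTATION METHOD

### A. Sampling errors

The strain profile depends on the thresholds, so we need estimates that hold for all profiles at once. For a convex function $E:[0,1]\to(-\infty,\infty]$ and $j=0,1,2$, put

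$$D_j(E)=\frac1N\sum_ix_i^j\,\mathbf 1\{r_i>E(x_i)\}-\int_0^1x^jQ(E(x))\,dx .$$

Limits of random quantities are in probability unless stated otherwise. The following statements also hold with $\ge$ in the indicator.

**(S1)** *$\sup_E|D_j(E)|\to0$.*

Divide $[0,1]$ into $n$ equal strips and bracket $E$ by its extremes on each strip. The Glivenko–Cantelli theorem applies within each strip. Since $Q\circ E$ has total variation at most 2, the bracketing error is $O(1/n)$. Now let $n\to\infty$.

**(S2)** *Let $\psi$ be bounded, and let $\mathcal E$ be the class of convex functions whose absolute value and Lipschitz constant are at most a fixed $R$. Then $\sqrt N\sup_{\mathcal E}|D_j|$ is tight. Moreover, $\sqrt N|D_j(E)-D_j(E')|\to0$ uniformly over pairs in $\mathcal E$ with $\|E-E'\|_\infty\le h_N$, for any $h_N\to0$.*

We use the bracketing central limit theorem [12, Theorem 2.11.9]. For normalised sums of independent, uniformly bounded processes on a totally bounded index set, it gives tightness and equicontinuity under two conditions. Mean-square increments must vanish uniformly with the distance between indices, and the square root of the $L^2$ bracketing entropy must be integrable at zero, uniformly in $N$.

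The first condition follows from the boundedness of $\psi$. For the second, Bronshtein's theorem [12, Corollary 2.7.10] provides a uniform $h$-net of $\mathcal E$ with $\exp O(h^{-1/2})$ elements. The associated brackets have $L^2$ size $\rho=O(h^{1/2})$, so the entropy is $O(1/\rho)$, whose square root is integrable. Replacing sums of expectations by integrals costs $O(1/N)$.

**(S3)** *If $m_1<\infty$, all equilibria without overloaded springs satisfy $f\le\int_0^1\sigma(\varepsilon^+)\,dx+o(1)$, uniformly.*

Here $\varepsilon^+=\max(\varepsilon,0)$. Indeed,

$$f\le\int_0^\infty N^{-1}\#\{i:h<\varepsilon(x_i)\le r_i\}\,dh .$$

For $h\le R$, apply (S1) with $E=\varepsilon$ where $\varepsilon>h$ and $E=\infty$ elsewhere. The remainder is at most $N^{-1}\sum(r_i-R)^+$, which is small for large $R$.

### B. Reduction to a cubic equation

For the edge load, write $\varepsilon=u(1-x/a)$. The neutral axis is

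$$a=\frac{\sum\kappa_ix_i^2}{\sum\kappa_ix_i}\le1 .$$

Only springs with $x_i<a$ can break, and removing one cannot decrease $a$. Consequently $1/a=1+c_N$ with $0\le c_N\le1/2$.

Fix $u$, and consider the state in which the edge strain first exceeds $u$, or the final state if it never does. Each broken spring failed at an edge strain at most $u$ and with a neutral axis at most $a$. Each intact spring survives the present profile. Therefore, exactly,

$$\kappa_i=\mathbf 1\{r_i>u[1-(1+c_N)x_i]\}. \tag{4}$$

Denote the intact fraction and modulus of this state by $\phi_N(u)$ and $G_N(u)$, and define

$$J_k(u)=\int_0^1t^kQ(ut)\,dt .$$

Insert Eq. (4) in the moment balance, use (S1), and substitute $t=1-(1+c_N)x$. This gives $c_N^2/2+c_N^3/3=J_1-J_2+o(1)$. The same substitution evaluates $\phi_N$ and Eq. (2). Thus $(c_N,\phi_N,G_N)$ converges, uniformly in $u\ge0$, to the solution of

$$\frac{c^2}2+\frac{c^3}3=J_1-J_2,\qquad \phi=\frac{J_0+c}{1+c},\qquad G=\frac{J_2+c^3/3}{1+c}. \tag{5}$$

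The limiting functions are continuous and vanish as $u\to\infty$. Since $\phi$ and $G$ never increase at a rupture, the intermediate states are squeezed onto the same curve. The monotonicity of $G$ also shows that the largest rupture load occurs at a record value of the edge strain, so

$$f_N=\sup_u\,uG_N(u). \tag{6}$$

Because $Q$ is non-increasing and $\int_0^1t(t-\frac23)\,dt=0$, we have $J_2\le\frac23J_1$. Equivalently $J_2\le c^2+2c^3/3$, and hence

$$G\le c^2. \tag{7}$$

### C. Differential relations

Let $f(u)=uG(u)$, $v=cu$ and $p=dv/du$. The limiting equilibrium equations read

$$\frac{uv^2}2+\frac{v^3}3=\int_0^u(u-r)\sigma(r)\,dr,\qquad (u+v)f=\int_0^u\sigma(r)\,dr-\frac{v^2}2 .$$

Differentiating them and using Eq. (7) gives

$$p=\frac fv=\frac Gc\le c\le\frac12,\qquad (u+v)f'=\sigma(u)-(2+p)f. \tag{8}$$

The strain increment is $\eta(x)=\partial\varepsilon/\partial u=1-(1+p)x$. Since $p\le c$, it is non-negative throughout the tension zone.

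For regular disorder, differentiation of $\int\sigma(\varepsilon)\,dx=f$ and $\int x\sigma(\varepsilon)\,dx=0$ yields

$$\int_0^1x\,\sigma'(\varepsilon)\eta\,dx=0,\qquad f'=\int_0^1\sigma'(\varepsilon)\eta^2\,dx. \tag{9}$$

At a stationary point of $f$, Eq. (8) gives $Q(u)=cp(2+p)>0$ and $p'=-p^2/v$. It follows that

$$f''=\frac{\sigma'(u)+p^3}{u+v}=\int_0^1\sigma''(\varepsilon)\eta^3\,dx. \tag{10}$$

The last equality is an integration by parts, using Eq. (9) and $f'=0$.

## IV. RESULTS

### A. Shear modulus

**Theorem 1.** *For an edge load and any threshold density, the rupture sequence converges to the curve (5), in which*

$$c=\cos\left\{\tfrac13\arccos\left[12(J_1-J_2)-1\right]\right\}-\tfrac12 .$$

*Along the whole curve,*

$$\frac{\phi^3}{4(3-3\phi+\phi^2)}\le G\le\left(\frac{\sqrt{1+8\phi}-1}4\right)^2, \tag{11}$$

*and neither bound can be improved at any $\phi$.*

Convergence was shown in Section III B, and the expression for $c$ is the non-negative root of the cubic. For the bounds, let $q(x)=Q(\varepsilon(x))$, so that $\int q=\phi$ and $G=\min_\beta\int q(1-\beta x)^2dx$.

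For fixed $\beta$, this integral is smallest when $q$ is the indicator of an interval of length $\phi$. If the interval has midpoint $\bar x$, minimising over $\beta$ gives $(\phi^3/12)/(\bar x^2+\phi^2/12)$. Since $\bar x\le1-\phi/2$, the lower bound follows.

For the upper bound, define $c_*\ge0$ by $\phi=c_*+2c_*^2$. We must show $G\le c_*^2$. If $c\le c_*$, this follows from Eq. (7).

Otherwise put $a_*=1/(1+c_*)>a$. Let $q_*=3c_*^2+2c_*^3$ on $[0,a_*]$ and $q_*=1$ beyond. Then $\int q_*=\phi$ and $\int q_*(1-x/a_*)^2dx=c_*^2$. The difference $q-q_*$ vanishes beyond $a_*$. On $[0,a_*]$ it is non-decreasing with zero integral, so its integral against the decreasing weight $(1-x/a_*)^2$ is non-positive. The trial value $\beta=1/a_*$ therefore gives $G\le c_*^2$.

Finally, take $Q(r)=\exp(-r^\nu)$. At fixed $\phi$, the profile $q$ tends to the indicator of $[1-\phi,1]$ as $\nu\to\infty$, and to $q_*$ as $\nu\to0$. Both bounds are therefore approached.

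**Theorem 2.** *Put $L=m_1+\sqrt{m_2}$. If $m_3<\infty$, then as $\phi\to0$,*

$$G\simeq\frac{m_3+m_2^{3/2}}{3L^3}\,\phi^3. \tag{12}$$

*If instead $Q(r)\simeq Cr^{-\alpha}$ at infinity with $0<\alpha\le3$, then*

$$G\simeq\begin{cases}CL^{-3}\phi^3\ln(1/\phi),&\alpha=3,\\ C(3-\alpha)^{-1}L^{-\alpha}\phi^\alpha,&2<\alpha<3,\\ \phi^2/[2\ln(1/\phi)],&\alpha=2,\\ (1-\alpha/2)\,\phi^2,&\alpha<2.\end{cases} \tag{13}$$

*At the other end, if $1-Q(r)\simeq Cr^\nu$ as $r\to0$, the slope of $G$ at $\phi=1$ is $(\nu+1)/(\nu+3)$.*

Here $\simeq$ means that the ratio tends to one. As $u\to\infty$, Eq. (5) gives

$$c^2\simeq2(J_1-J_2),\qquad \phi\simeq J_0+c,\qquad G\simeq J_2+c^3/3 .$$

If $m_{k+1}<\infty$, then $J_k\simeq m_{k+1}/[(k+1)u^{k+1}]$. For a power tail, $J_k\simeq Cu^{-\alpha}/(k+1-\alpha)$ when $\alpha<k+1$, and $J_k\simeq Cu^{-\alpha}\ln u$ when $\alpha=k+1$.

When $m_2<\infty$, these relations give $c\simeq\sqrt{m_2}/u$ and $\phi\simeq L/u$, which proves Eq. (12) and the first two cases of Eq. (13). When $\alpha\le2$, we have $J_0=o(c)$ and $c^3=o(J_2)$. Then $G/\phi^2\simeq J_2/[2(J_1-J_2)]$, which proves the other two.

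For small $u$, Eq. (5) gives $1-\phi\simeq\frac23Cu^\nu/(\nu+1)$. The shift of the minimiser $\beta$ affects $G$ only at second order, so $\frac14-G\simeq\frac23Cu^\nu/(\nu+3)$. Their ratio is the stated slope.

The numerical modulus in Ref. [5] was generated by an auxiliary rule, which breaks each spring with probability proportional to its positive strain. This rule can be treated too. Run it in continuous time with rates $(a-x_i)^+$. Spring $i$ is then intact as long as an independent unit exponential variable exceeds

$$H(x_i)=\int_0^t(a(t')-x_i)^+dt' .$$

The function $H$ is convex and $H(1)=0$. By (S1), the intact profile may be replaced by $q=e^{-H}$.

Regard $q$ as a function of $z=1-x$, extended by zero for $z>1$. It has the same integral as $e^{-z/\phi}$ and, by convexity of $H$, crosses it once from above. Hence $\int z^2q\,dz\le2\phi^3$. Taking $\beta=1$ in Eq. (2), and using the lower-bound argument above, we obtain $\phi^3/12\le G\le2\phi^3$ for $N\to\infty$. The exponent for this rule is therefore exactly 3.

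### B. Breakdown under an edge load

**Theorem 3.** *For regular disorder, $f(u)$ has exactly one stationary point $u_c$, and $f''(u_c)<0$. Put $f_c=f(u_c)$ and $\phi_c=\phi(u_c)$. Under increasing load,*

$$\phi-\phi_c\simeq|\phi'(u_c)|\sqrt{\frac{2(f_c-f)}{|f''(u_c)|}}\qquad(f\uparrow f_c), \tag{14}$$

*with a non-zero amplitude, and at $f_c$ the order parameter jumps from $\phi_c>0$ to zero. Furthermore, $\sqrt N(f_N-f_c)$ converges in distribution to a centred Gaussian of variance*

$$\int_0^a\eta^2\varepsilon^2\,Q(\varepsilon)[1-Q(\varepsilon)]\,dx, \tag{15}$$

*evaluated at $u_c$.*

Consider any stationary point. If $u\lambda(u)\le6/5$, Eq. (3) gives $\sigma''<0$ on $(0,u)$. Since $\sigma''=0$ in compression, the integral in Eq. (10) is negative. If $u\lambda(u)>6/5$, then

$$\sigma'(u)<-Q(u)/5=-cp(2+p)/5\le-p^3,$$

because $p\le c$ and $p\le1/2$. Again $f''<0$.

Every stationary point is thus a non-degenerate maximum. As $f(0)=0$ and $0<f(u)\le m_2/(2u)$, there is exactly one. Also $\phi'=-\int_0^a\psi(\varepsilon)\eta\,dx<0$, and Taylor expansion gives Eq. (14).

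By (S3), $uG_N(u)\le m_2/(2u)+o(1)$. Together with uniform convergence, this confines the near-maximisers in Eq. (6) to $u=u_c+o(1)$. Beyond the load $f_N\to f_c$ no later state is stable, which establishes the jump.

Near $u_c$, (S2) and the cubic give $c_N-c=O(N^{-1/2})$. Let $\varepsilon_N=\varepsilon-u(c_N-c)x$ be the actual profile. The moment balance allows us to write

$$uG_N(u)=\frac1N\sum_i\kappa_i\varepsilon_N(x_i)\eta(x_i)=\int_0^1\eta\,\sigma(\varepsilon_N)\,dx+\text{sampling error}.$$

By the first relation in Eq. (9), the integral is $f(u)+o(N^{-1/2})$. By (S2), the sampling error may be evaluated on the deterministic profile at $u_c$, with an error $o(N^{-1/2})$. It is then a sum of independent bounded terms, and the central limit theorem gives Eq. (15).

For thresholds uniform on $[0,2]$ and $u\le2$, Eq. (5) becomes

$$u=4(1+c)^2(1-2c),\qquad \phi=c+2c^2,\qquad G=\tfrac16(8c^2+c-1).$$

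Eliminating $c$,

$$G=\frac{16\phi-1-3\sqrt{1+8\phi}}{24},\qquad \frac{3-\sqrt3}2\le\phi\le1. \tag{16}$$

The load is maximal when $80c^3+24c^2-21c-1=0$, that is, at $c\approx0.41158$. This gives $f_c\approx0.1801$, $\phi_c\approx0.7504$ and $G(\phi_c)\approx0.1278$.

### C. Breakdown under a central load

Put $\xi=2x-1$, and apply the load at $\xi=e_N$. Define

$$(X_N,Y_N)=\frac{r_c}{\sqrt N}\sum_i(1,\xi_i)\left[\mathbf 1\{r_i>r_c\}-Q_c\right],\qquad s^2=r_c^2Q_c(1-Q_c).$$

These variables measure the excess and the left–right imbalance of springs with thresholds above $r_c$.

**Theorem 4.** *For regular disorder and any sequence $e_N\to0$,*

$$f_N=\sigma_c+\frac{X_N}{\sqrt N}-\frac53\left|\frac{Y_N}{\sqrt N}-e_N\sigma_c\right|+o\!\left(N^{-1/2}+|e_N|\right). \tag{17}$$

The proof is in the Appendix. Since $\sum\xi_i=0$ and $N^{-1}\sum\xi_i^2\to1/3$, the pair $(X_N,Y_N)$ converges in distribution to $s(\zeta_1,\zeta_2/\sqrt3)$. For an exactly centred load we therefore obtain

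$$\frac{\sqrt N\,(f_N-\sigma_c)}s\ \xrightarrow{\ d\ }\ \zeta_1-\frac5{\sqrt{27}}\,|\zeta_2|. \tag{18}$$

This is a skew-normal law [13], and it is the same for every regular threshold distribution. Its mean is $-\sqrt{50/(27\pi)}\approx-0.768$ and its variance is $1+\frac{25}{27}(1-2/\pi)\approx1.336$.

In the regime $N^{-1/2}\ll|e_N|\ll1$, Eq. (17) gives instead the universal cusp

$$f_N=\sigma_c\left[1-\tfrac53|e_N|+o(e_N)\right]. \tag{19}$$

## V. DISCUSSION

Theorem 2 confirms the value $\tau=3$ proposed in Ref. [5] when $m_3<\infty$. The fitted value 3.13 is an effective exponent. The amplitude depends on the disorder, and for uniform thresholds it is about 0.118 rather than $1/4$. Heavy tails produce every exponent between 2 and 3, and Eq. (11) excludes all other values.

The initial slope is $1/2$ for uniform thresholds and $3/5$ for Weibull thresholds of shape two. The estimate $4/9$ results from placing the first rupture at its mean position instead of averaging over that position.

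The exact solution also explains a numerical finding of Ref. [5]. The closure used there replaces the strain by its root mean square $f/\sqrt{\phi G}$. For uniform thresholds it predicts that $\phi_0=\phi_c+f_c/[2\sqrt{\phi_cG(\phi_c)}]$ equals 1, whereas the simulations gave 1.042. Our critical values give 1.041.

The origin of Eq. (18) is that, under a central load, the stiffnesses against translation and rotation vanish together at $r_c$. An imbalance of order $N^{-1/2}$ then produces a tilt of order $N^{-1/4}$, and a tilt of either sign reduces the strength. If rotation is prevented, only the term $X_N$ remains and one recovers Daniels' law. Allowing rotation changes the distribution at leading order, and the resulting negative shift dominates Smith's $N^{-2/3}$ term. The probability that a large sample exceeds $\sigma_c$ falls from $1/2$ to $\pi^{-1}\arctan(\sqrt{27}/5)\approx0.256$.

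The coefficient $5/3$ depends on irreversibility. Shortly before breakdown, the strain at one edge stops growing and the block pivots about that edge, as in Shanley's column. Treating $\sigma(\varepsilon)$ as a reversible law would give $\sqrt3$ instead.

## VI. CONCLUSION

We have obtained the exact modulus of the edge-loaded interface for arbitrary threshold densities, with optimal bounds and its behaviour at both ends of the damage process. For regular disorder, we proved the first-order character of breakdown and determined the strength fluctuations. They are Gaussian for an edge load and universally skew-normal for a central load. Burst statistics and intermediate load positions were not treated.

## APPENDIX: PROOF OF THEOREM 4

We write $\langle\cdot\rangle=\frac12\int_{-1}^1\cdot\,d\xi$ and $\varepsilon=w+\theta\xi$, and define $\delta$ by $b\delta^2=N^{-1/2}+|e_N|$. Time runs through the successive reloadings, with the load increasing linearly in each. Let $E(\xi)$ be the largest strain so far at $\xi$, and let $\Theta$ be the largest $|\theta|$ so far.

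Both $E$ and $\Theta$ are continuous and non-decreasing in time. The envelope $E$ is convex and $\Theta$-Lipschitz in $\xi$. A spring is intact precisely when $r_i>E(\xi_i)$, except for a spring at its instant of rupture, which changes the sums below by $O(1/N)$. A *contact time* is one at which $E=\varepsilon$ somewhere. Ruptures and growth of $E$ occur only at contact times.

After discarding an event of arbitrarily small probability, we may regard (S1)–(S3) as deterministic bounds, with $R=r_c+2$. It suffices to prove Eq. (17) along any sequence of realisations that obey them. The constants $C$ and $\gamma>0$ are independent of $N$ and of a large number $K$ chosen below. From Step 2 onwards, the $O$ and $o$ terms may depend on $K$.

Equation (3) implies

$$\sigma'(r)\ge Q_c(1-r/r_c)\quad(0\le r\le r_c),\qquad \sigma(r)\le\sigma_c-\gamma\min\{(r-r_c)^2,1\}. \tag{A1}$$

### 1. The tilt before the critical region

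Fix a small $h_0>0$, and consider the period in which $\Theta\le h_0$ and $E\le r_c+h_0$. A positive fraction of the springs is intact, so the process cannot end during this period. Equation (1) and (S2) give

$$\langle\varepsilon Q(E)\rangle=f+O(\delta^2),\qquad \langle\xi\varepsilon Q(E)\rangle=O(\delta^2), \tag{A2}$$

$$\theta=-w\,\frac{\langle\xi Q(E)\rangle+O(\delta^2)}{\langle\xi^2Q(E)\rangle+O(\delta^2)}. \tag{A3}$$

For small $h_0$, Eq. (A3) and $f\ge0$ imply $|\theta|\le w/2$. In particular, $\varepsilon\ge0$.

Consider a time at which $|\theta|=\Theta$, say with $\theta>0$. For $\xi>0$, put $d=2\theta\xi$. Then $\varepsilon(-\xi)=\varepsilon(\xi)-d$ and $E(-\xi)\ge E(\xi)-d$. With $E$ and $\varepsilon$ evaluated at $\xi$,

$$\begin{aligned}\varepsilon Q(E)-\varepsilon(-\xi)Q(E(-\xi))&\ge\varepsilon Q(E)-(\varepsilon-d)Q(E-d)\\&=\sigma(E)-\sigma(E-d)+(E-\varepsilon)[Q(E-d)-Q(E)]\\&\ge\sigma(E)-\sigma(E-d).\end{aligned}$$

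If $\max E\le r_c-\Delta$, Eq. (A1) bounds this below by $dQ_c\Delta/r_c$. Multiplying by $\xi$, integrating, and using Eq. (A2), we obtain

$$\Theta\le C\delta^2/\Delta. \tag{A4}$$

The same bound holds at all other times with $\max E\le r_c-\Delta$, by applying it at the latest record of $|\theta|$. By continuity, for large $K$, the period lasts at least until $\max E=r_c-K\delta/2$, and $\Theta\le\delta$ up to that time.

### 2. Equilibrium in the critical region

Introduce

$$Z=\frac{E-r_c}\delta,\qquad y=\langle Z\rangle,\qquad \vartheta=3\langle\xi Z\rangle,\qquad g=\frac{E-\varepsilon}\delta\ge0 .$$

Step 1 gives $\Theta\le\delta$ and $|\vartheta|\le1$ for $y\le-K$. Since $Z$ is non-decreasing in time, $|d\vartheta|\le3\,dy$. Hence $|\vartheta|\le1+6K$ for $y\le K$.

Suppose that $-2K\le y\le K$ and $\Theta\le10K\delta$. Then $Z$ is bounded. Expanding Eq. (A3) with $\psi(r_c)=Q_c/r_c$, and using $0\le w\le\langle E\rangle$, gives $|\theta|\le\delta|\vartheta|+O(\delta^2)$. Thus $\Theta$ cannot reach $10K\delta$, and the process does reach $y=K$.

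At contact times in this range, $g$ is $20K$-Lipschitz and has a zero, so it is bounded. We may then expand

$$\varepsilon Q(E)=\sigma_c-b\delta^2Z^2-\delta Q_cg+O(\delta^2g)+o(\delta^2).$$

By (S2), the sampling errors of the force and moment are $N^{-1/2}(X_N,Y_N)+o(\delta^2)$. Define

$$t=\frac{f-\sigma_c}{b\delta^2},\qquad \mu=\frac{Q_cg}{b\delta},\qquad A=\frac{N^{-1/2}X_N}{b\delta^2},\qquad B=\frac{N^{-1/2}Y_N-e_N\sigma_c}{b\delta^2}.$$

The numbers $A$ and $B$ are bounded independently of $K$. Equilibrium becomes

$$\begin{aligned}t&=A-\langle Z^2\rangle-\langle\mu\rangle+O(\langle g\rangle)+o(1),\\ \langle\xi\mu\rangle&=B-\langle\xi Z^2\rangle+O(\langle g\rangle)+o(1).\end{aligned} \tag{A5}$$

In particular, $\langle\xi g\rangle=O(\delta)$.

### 3. The envelope becomes affine

Let $V=\frac12\langle(Z-y-\vartheta\xi)^2\rangle$. Since $g-Z$ is affine,

$$g=(Z-y-\vartheta\xi)+\langle g\rangle+3\langle\xi g\rangle\xi. \tag{A6}$$

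The envelope grows only where $g=0$, so $\langle g\,dZ\rangle=0$. This is a complementarity relation of the kind used for sweeping processes [14]. Parametrise the motion by $y$, taking the first time at which each value is reached, which is a contact time. Then Eq. (A6) gives, for almost every $y$,

$$V'+\langle g\rangle+\langle\xi g\rangle\vartheta'=0. \tag{A7}$$

A non-negative $\ell$-Lipschitz function with a zero satisfies $(\max g)^2\le4\ell\langle g\rangle$. Therefore $2V\le\langle g^2\rangle\le2\sqrt\ell\,\langle g\rangle^{3/2}$, and Eq. (A7) implies

$$V'\le-\ell^{-1/3}V^{2/3}+O(\delta).$$

Whenever $V$ exceeds a suitable multiple of $\delta^{3/2}$, the quantity $V^{1/3}$ thus decreases at rate at least $\ell^{-1/3}/6$.

On $[-2K,-K]$ we can take $\ell=2$, and initially $V\le1/6$. For large $K$ it follows that $V=O(\delta^{3/2})$ at $y=-K$. The same inequality with $\ell=20K$ preserves this estimate up to $y=K$.

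The Lipschitz bound now gives $Z=y+\vartheta\xi+o(1)$, uniformly for $|y|\le K$. Evaluating Eq. (A6) at a zero of $g$ gives $\langle g\rangle=o(1)$. Equation (A5) reduces to

$$t=A-y^2-\frac{\vartheta^2}3-\langle\mu\rangle+o(1),\qquad \langle\xi\mu\rangle=\Lambda+o(1),\qquad \Lambda=B-\tfrac23y\vartheta. \tag{A8}$$

### 4. The limiting motion

Pass to a subsequence on which $A$ and $B$ converge, $\vartheta$ converges uniformly on $[-K,K]$, and $\vartheta'$ converges weakly. We keep the same symbols for the limits. Because $Z(\pm1)$ are non-decreasing, the limit satisfies $|\vartheta'|\le1$.

Multiply Eq. (A7) by $Q_c/(b\delta)$ and integrate. The contribution of $V$ is $O(\delta^{1/2})$, so

$$\lim\int_{-K}^K\langle\mu\rangle\,dy=-\int_{-K}^K\Lambda\vartheta'\,dy\le\int_{-K}^K|\Lambda|\,dy .$$

On the other hand, $\mu\ge0$ implies $\langle\mu\rangle\ge|\Lambda|-o(1)$ uniformly. Hence $\langle\mu\rangle\to|\Lambda|$ in $L^1$, and

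$$\vartheta'=-\operatorname{sgn}\Lambda\quad\text{almost everywhere on }\{\Lambda\ne0\}. \tag{A9}$$

By Eq. (A8), the largest $t$ at contact times with $|y|\le K$ converges to the maximum of

$$T(y)=A-y^2-\vartheta^2/3-|\Lambda| .$$

The uniform inequality for $\langle\mu\rangle$ gives the upper bound, and its $L^1$ convergence gives the lower bound.

By reflection we may take $B\ge0$. Put $y_1=\sqrt{3B/2}$. For $y<0$, the sign of $\Lambda$ is that of $\vartheta-y_1^2/y$. While $y<-y_1$, Eq. (A9) drives this difference towards zero at speed at least $1-y_1^2/y^2$. Since $|\vartheta(-K)|\le1$, for large $K$ the difference vanishes by $y=-K/2$ and remains zero up to $-y_1$. Consequently,

$$T\le A-K^2/4\quad(y\le-K/2),\qquad T=A-y^2-\frac{y_1^4}{3y^2}\le A-2B\quad(-K/2\le y<-y_1).$$

If $B=0$, then $T(0)=A$ is the maximum. Suppose that $B>0$, so that $\vartheta(-y_1)=-y_1$. For $-y_1<y<0$, the bound $|\vartheta'|\le1$ gives $\vartheta\ge-2y_1-y>y_1^2/y$. Thus $\Lambda>0$ and $\vartheta'=-1$, whence

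$$\vartheta=-2y_1-y,\qquad \Lambda=\tfrac23(y+y_1)^2 .$$

This $\Lambda$ never returns to zero, so the formulae hold up to $y=K$. Substitution yields

$$T=A-2y^2-\tfrac83y_1y-2y_1^2 .$$

The maximum is at $y=-2y_1/3$ and equals $A-\frac{10}9y_1^2=A-\frac53B$. For large $K$ and either sign of $B$, we have therefore shown that

$$\max T=A-\tfrac53|B|. \tag{A10}$$

### 5. Earlier and later ruptures

For $y\le-K$ we have $\max Z\le-K+2$. Equations (A1) and (A2) give

$$f\le\langle\sigma(E)\rangle+C\delta^2\le\sigma_c-[\gamma(K-2)^2-C]\delta^2 .$$

Let $E_*$ be the envelope at $y=K$, and let $\varepsilon$ be the profile at any later rupture. If $\|\varepsilon-r_c\|_\infty>h_0$, then the affine function $\varepsilon$ differs from $r_c$ by more than $h_0/2$ on a fixed fraction of the interface. By (S3) and Eq. (A1), $f$ lies below $\sigma_c$ by a fixed amount.

Otherwise $\varepsilon>0$, and $\tilde E=\max(E_*,\varepsilon)$ belongs to $\mathcal E$. Every intact spring has $r_i\ge\tilde E(\xi_i)$, and $\langle\tilde E\rangle\ge r_c+K\delta$. Then (S2), Eq. (A1) and Jensen's inequality give

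$$f\le\langle\sigma(\tilde E)\rangle+C\delta^2\le\sigma_c-(\gamma K^2-C)\delta^2 .$$

For large $K$, all these loads are below the one given by Eq. (A10). Every subsequence thus has a further subsequence along which $f_N=\sigma_c+b\delta^2[A-\frac53|B|+o(1)]$. This proves Eq. (17).
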